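\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\hb}{\hat\beta}
\newcommand{\tb}{\tilde\beta}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ks}{K_{\rm s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimax estimation in arbitrary norms\\ by penalized least squares with convex penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much accuracy is lost in a Gaussian linear inverse problem by using only least squares estimators with convex penalty. For every design matrix with $n$ rows, every symmetric convex compact parameter set and every norm in which the estimation error is measured, we show that some convex penalty attains the minimax risk within a factor $C\log n$, and within $C\sqrt{\log n}$ for Euclidean norms. The same penalty is near-optimal at all confidence levels. A single convex penalty can also adapt to a whole scale of nested classes, at Lepski's price. The logarithm is necessary: for a certain design and a certain norm, every convex penalty misses the minimax risk on an $\ell_1$-ball by a factor $c\log n/\log\log n$. The penalties are obtained from an entropic transport of the data to pure noise.
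\end{abstract}

\section{Introduction}

We observe the vector
\begin{equation}\label{model}
y=\X\beta+\xi,\qquad \xi\sim\mathcal N(0,\sigma^2I_n),
\end{equation}
where the matrix $\X\in\R^{n\times p}$ and the level $\sigma>0$ are known, and the unknown $\beta$ lies in a convex compact set $K\subset\R^p$. The error of an estimator $\hb$ is $N(\hb-\beta)$, where $N$ is a given seminorm. The most widely used estimators have the form
\begin{equation}\label{pls}
\hb(y)\in\argmin_{b\in\R^p}\big(|y-\X b|_2^2+2F(b)\big)
\end{equation}
with a proper convex penalty $F$. Tikhonov regularization, the LASSO, SLOPE, and total variation and nuclear norm penalization are examples. We ask whether this one scheme suffices for every problem $(\X,K,N)$.

Bellec and Tsybakov \cite{BT} proved that $y\mapsto\X\hb(y)$ is 1-Lipschitz for every $F$. They deduced that the prediction error concentrates, so that the tuning need not depend on the confidence level. This leaves open how small the error can be made by a good choice of $F$, and it does not concern the error on $\beta$ itself. The obvious choices of $F$ can be poor. The indicator of $K$ may lose a power of $n$ \cite{Chatterjee}, and the LASSO is suboptimal for some designs \cite{ZWJ,PathakMa}. Optimality of \eqref{pls} in inverse problems is usually established when $\X$, $K$ and $N$ fit a common scale of spaces, as in \cite{WSH}. General results are available for linear functionals \cite{Donoho}, and for linear and polyhedral estimators, up to logarithms, when $K$ and the dual ball of $N$ are spectratopes \cite{JN18,JN20}. For direct observations and Euclidean loss, Neykov \cite{Neykov} attains the minimax rate on every convex set by a procedure based on packings, which is not of the form \eqref{pls}.

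Let $\cR(K)$ be the minimax risk on $K$, and let $\cR_{\rm cvx}(K)$ be the smallest maximal risk of an estimator \eqref{pls}. We prove that, for all large $n$,
\begin{equation}\label{main}
c\,\frac{\log n}{\log\log n}\ \le\ \sup_{p,\X,K,N}\frac{\cR_{\rm cvx}(K)}{\cR(K)}\ \le\ C\log n .
\end{equation}
The supremum is over all designs with $n$ rows, all symmetric convex compact sets and all seminorms with $\cR(K)>0$. Thus convex penalization is never worse than the best estimator by more than a logarithm, and it can be worse by almost that much. In the upper bound, $n$ can be replaced by an effective dimension, and the penalty does not depend on the confidence level (Theorem~\ref{th:known}). Up to an additive term that is in general unavoidable, it need not depend on the radius of $K$ either (Theorem~\ref{th:adapt}). The lower bound is Theorem~\ref{th:lower}. To our knowledge, neither side of \eqref{main} was known. Our penalties depend on $\X$, $\sigma$ and $N$, and we make no claim that they can be computed efficiently.

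\section{Notation}

We write $|\cdot|_q$ for the $\ell_q$-norm, $\Phi$ for the standard normal distribution function, and $H(Q)$ for the entropy, in nats, of a discrete random variable $Q$. The letters $c,C$ denote positive absolute constants. Estimators, including selections in \eqref{pls}, are measurable. We set $\cR(K)=\inf_{\hb}\sup_{\beta\in K}\E_\beta N(\hb-\beta)$ and $\Ks=(K-K)/2$. Symmetric means $K=-K$, in which case $\Ks=K$.

Let $r\ge1$ be the rank of $\X$. Projecting $y$ onto the range of $\X$ changes neither \eqref{pls} nor $\cR(K)$. In the proofs of Sections~\ref{s:machinery}--\ref{s:adapt} we therefore assume that $n=r$.

For a compact set $A$, the entropy number $e_k(A,N)$ is the smallest $\varepsilon$ such that $2^{k-1}$ closed $N$-balls of radius $\varepsilon$ cover $A$. Let $K$ be symmetric, convex and compact, with gauge $\|\cdot\|_K$. Define
\[
K[t]=\{b\in K:|\X b|_2\le t\},\qquad
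\omega(K,t)=\max_{b\in K[t]}N(b),\qquad
\delta_k(K)=e_k\big(K[\sigma\sqrt k],N\big).
\]
Here $\omega$ is the modulus of continuity of \cite{Donoho} in its symmetric form. We have $\delta_1(K)=\omega(K,\sigma)$ and $\omega(K,at)\le a\,\omega(K,t)$ for $a\ge1$. The effective dimension $d(K)$ is the smallest $k\le r$ such that $e_k(K,|\X\cdot|_2)\le\sigma\sqrt k$, with $d(K)=r$ if there is none. This is the classical entropy equation of \cite{YB}. Finally, let
\[
\cD(K)=\Big(\sum_{j\ge0:\ 2^j\le d(K)}\delta_{2^j}(K)^\kappa\Big)^{1/\kappa},
\]
where $\kappa=2$ if $N$ is Euclidean, that is, $N(b)=|Bb|_2$ for some matrix $B$, and $\kappa=1$ otherwise. All these quantities are nondecreasing in $K$.

\section{A convex penalty can make the error a subgaussian vector}\label{s:machinery}

In this section we construct, for each prior, an estimator of the form \eqref{pls} whose whole prediction error, bias included, is a subgaussian vector. We then compare such vectors with the minimax risk. Sections~\ref{s:known} and~\ref{s:adapt} remove the prior by a minimax argument.

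Let $\cT$ be the set of 1-Lipschitz maps $T=\nabla u$, where $u:\R^n\to\R$ is convex and differentiable. By Moreau's theorem \cite{Moreau}, the function $G_T=u^*-|\cdot|_2^2/2$, where $u^*$ is the conjugate of $u$, is closed, proper and convex, and
\begin{equation}\label{prox}
T(y)=\argmin_{\mu\in\R^n}\big(|y-\mu|_2^2+2G_T(\mu)\big).
\end{equation}
We endow $\cT$ with the topology of locally uniform convergence. It is convex and closed. By the Arzel\`a--Ascoli theorem, its closed subsets on which $T(0)$ is bounded are compact.

\begin{proposition}\label{prop:transport}
Let $\beta$ be a random vector with finitely many values, independent of $\xi$, and let $y=\X\beta+\xi$. There is a map $\tb$ from $\R^n$ to the convex hull of the values of $\beta$ such that $\X\tb\in\cT$ and:

(i) $\E\chi(\tb(y))\le\E\chi(\beta)$ for every convex $\chi:\R^p\to\R$;

(ii) $\E\exp\ip{\theta}{\X(\tb(y)-\beta)}\le\exp(3\sigma^2|\theta|_2^2)$ for every $\theta\in\R^n$.
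\end{proposition}

\begin{proof}
By scaling, take $\sigma=1$. Let $\varphi$ be the standard normal density on $\R^n$, let $z\sim\varphi$, and let $\Lambda$ be the largest value of $|\X\beta|_2$. The density of $y$ is $\varphi e^w$, where
\[
w(x)=\log\E\exp\big(\ip{\X\beta}{x}-|\X\beta|_2^2/2\big)
\]
is convex and $\Lambda$-Lipschitz. Consider the operators
\[
(\mathcal Au)(x)=\log\E\exp\big((w+u)(x/2+z/\sqrt2)\big),\qquad
(\mathcal Bv)(x)=-\log\E\exp\big(-v(x+z)\big).
\]
Both preserve the class of $\Lambda$-Lipschitz functions. Both preserve convexity, $\mathcal A$ by H\"older's inequality and $\mathcal B$ because marginals of log-concave functions are log-concave \cite{Prekopa}.

The convex $\Lambda$-Lipschitz functions vanishing at $0$ form a convex set that is compact for locally uniform convergence. The map $u\mapsto\mathcal{BA}u-(\mathcal{BA}u)(0)$ sends this set into itself, and it is continuous by dominated convergence. By the Schauder--Tychonoff theorem it has a fixed point $u$. Thus $v=\mathcal Au$ satisfies $\mathcal Bv=u+a$ for a constant $a$.

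Given $y$, draw a random vector $x$ with density $\varphi(x-y)e^{u(y)+a-v(x)}$. This is a probability density by the definition of $\mathcal B$. The pair $(x,y)$ has density
\begin{equation}\label{joint}
\varphi(y)\varphi(x-y)\exp\big(w(y)+u(y)+a-v(x)\big).
\end{equation}
The product $\varphi(y)\varphi(x-y)$ is the $\mathcal N(0,2I_n)$ density at $x$ times the $\mathcal N(x/2,I_n/2)$ density at $y$. Integrating \eqref{joint} over $y$ and using $v=\mathcal Au$, we obtain $e^a$ times the $\mathcal N(0,2I_n)$ density. Hence $a=0$ and $x\sim\mathcal N(0,2I_n)$.

The functions $u$ and $v$ are smooth. Put $T=\nabla u$. Differentiating $e^{-u(y)}=\int\varphi(x-y)e^{-v(x)}dx$ gives
\[
T(y)=y-\E[x\,|\,y],\qquad \nabla^2u(y)=I_n-{\rm Cov}(x\,|\,y)\preceq I_n .
\]
As $u$ is convex, $T\in\cT$. Moreover, $T(y)-\X\beta=\xi-\E[x\,|\,y]$. By the Cauchy--Schwarz and Jensen inequalities,
\begin{equation}\label{mgf}
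\E e^{\ip{\theta}{T(y)-\X\beta}}\le\big(\E e^{2\ip\theta\xi}\ \E e^{-2\ip\theta x}\big)^{1/2}=e^{3|\theta|_2^2}.
\end{equation}

Next, differentiate $u=\mathcal Bv$ and $v=\mathcal Au$ under the expectation signs:
\[
T(y)=\E[\nabla v(x)\,|\,y],\qquad \nabla v(x)=\tfrac12\E[\nabla w(y)+T(y)\,|\,x].
\]
Here $\nabla w=\X m$ with $m(y)=\E[\beta\,|\,y]$. Let $P$ be the Markov operator that draws $x$ given $y$ and then a new $y$ given $x$, according to \eqref{joint}. It preserves the law of $y$, and $T=\frac12P(\X m+T)$. Since $T$ is bounded, iteration yields
\[
T=\X\tb,\qquad \tb=\sum_{l\ge1}2^{-l}P^lm .
\]
Each $\tb(y)$ is an average of values of $\beta$. Jensen's inequality and the invariance of the law of $y$ give (i), and \eqref{mgf} is (ii).
\end{proof}

\begin{remark}
The law \eqref{joint} is an entropic optimal transport plan. The alternation of H\"older's and Pr\'ekopa's inequalities comes from the proof by Fathi, Gozlan and Prod'homme \cite{FGP} of Caffarelli's contraction theorem \cite{Caffarelli}; see also \cite{CP}. For unregularized transport, contraction from a Gaussian mixture to a Gaussian appears in \cite{Gwozdz}, and bounds on the displacement appear in \cite{CPS}. A different transport denoiser, which matches the law of the signal, is studied in \cite{GTS}.
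\end{remark}

We now bound the norm of a subgaussian vector that essentially lies in $K$. The argument is a version of Dudley's chaining in which the approximations are conditional expectations, so that they inherit both properties.

\begin{lemma}\label{lem:quant}
Let $A$ be symmetric, convex and compact, let $N'$ be a seminorm, and let $h$ be a random vector with $\E\|h\|_A^2\le\lambda^2$, $\lambda>0$. For every $k\ge1$ there is a discrete function $Q$ of $h$ such that
\[
H(Q)\le(k+1)\log2,\qquad \big(\E N'(h-\E[h\,|\,Q])^2\big)^{1/2}\le4\lambda\,e_k(A,N').
\]
\end{lemma}

\begin{proof}
Let $m=\max(1,\lceil\|h\|_A/\lambda\rceil)$, so that $\E m^2\le4$. In an optimal covering of $A$, let $i$ be the index of the first ball containing $h/(\lambda m)$. Set $Q=(m,i)$. By Gibbs' inequality, $H(Q)\le\E\log(2^m2^{k-1})\le(k+1)\log2$. Given $Q$, the vector $h$ and its conditional mean lie in one ball of radius $\lambda m\,e_k(A,N')$.
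\end{proof}

\begin{proposition}\label{prop:chain}
Let $K$ be symmetric, convex and compact, and let $L\ge1$. Suppose that
\begin{equation}\label{hyp}
\E\|h\|_K^2\le9,\qquad \E e^{\ip\theta{\X h}}\le e^{L+3\sigma^2|\theta|_2^2}\quad\text{for all }\theta\in\R^n .
\end{equation}
Then $\E N(h)\le80\,\cD(K)+20\,\omega(K,\sigma\sqrt L)$.
\end{proposition}

\begin{proof}
For an event $A$ of positive probability and $\mu=\E[\X h\,|\,A]$, Jensen's inequality gives $\ip\theta\mu\le L+3\sigma^2|\theta|_2^2-\log\Pro(A)$. Take $\theta=\mu/(6\sigma^2)$ and average over the events $\{Q=q\}$. For every discrete $Q$ we get
\begin{equation}\label{energy}
\E\big|\E[\X h\,|\,Q]\big|_2^2\le12\sigma^2(H(Q)+L).
\end{equation}
Conditional expectations of $h$ also satisfy \eqref{hyp}, and hence \eqref{energy}.

Write $d=d(K)$ and $J=\lfloor\log_2d\rfloor$. We construct successive conditional expectations $h_J=h,h_{J-1},\dots$ such that
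\begin{equation}\label{induction}
\E|\X h_j|_2^2\le350\,\sigma^2\max(2^j,L).
\end{equation}
Consider first $j=J$. If $d=r$, integrate \eqref{hyp} over $\theta\sim\mathcal N(0,I_r/(12\sigma^2))$. This gives $\E\exp(|\X h|_2^2/(24\sigma^2))\le e^L2^{r/2}$, so that $\E|\X h|_2^2\le\sigma^2(12d+24L)$. If $d<r$, apply Lemma~\ref{lem:quant} with $A=K$, $N'=|\X\cdot|_2$, $k=d$ and $\lambda=3$. By Pythagoras' theorem and \eqref{energy},
\[
\E|\X h|_2^2\le144\sigma^2d+12\sigma^2\big((d+1)\log2+L\big)\le\sigma^2(161d+12L).
\]
As $d<2^{J+1}$, \eqref{induction} holds for $j=J$ in both cases.

Suppose that \eqref{induction} holds and $2^j>L$, so that $j\ge1$. The gauge of $K[t]$ is $\max(\|\cdot\|_K,|\X\cdot|_2/t)$. Thus Lemma~\ref{lem:quant} applies to $h_j$ with $A=K[\sigma2^{j/2}]$, $N'=N$, $k=2^j$ and $\lambda=20$. Let $Q_j$ be the resulting variable and put $h_{j-1}=\E[h_j\,|\,Q_j]$. By \eqref{energy}, $\E|\X h_{j-1}|_2^2\le36\sigma^22^j$, which implies \eqref{induction} for $j-1$. Furthermore,
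\[
\big(\E N(h_j-h_{j-1})^2\big)^{1/2}\le80\,\delta_{2^j}(K).
\]

We stop at the largest $i\le J$ with $2^i\le L$. Then $\E\|h_i\|_{K[\sigma\sqrt L]}\le20$, so $\E N(h_i)\le20\,\omega(K,\sigma\sqrt L)$. If $\kappa=1$, the triangle inequality gives $\E N(h-h_i)\le80\,\cD(K)$. If $\kappa=2$, the same bound holds because the increments are orthogonal in $L^2$. Indeed, $h_{j-1},\dots,h_i$ are functions of $Q_j$, while $\E[h_j-h_{j-1}\,|\,Q_j]=0$.
\end{proof}

The link with the minimax risk is the usual bound based on many hypotheses, see \cite[Chapter~2]{Tsybakov}.

\begin{lemma}\label{lem:fano}
If $K$ is symmetric, convex and compact, then $\delta_k(K)\le40\,\cR(K)$ for all $k\ge1$. Consequently,
\begin{equation}\label{DR}
\cD(K)\le40\,\big(\log_2(2d(K))\big)^{1/\kappa}\,\cR(K).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\varepsilon<\delta_k(K)$. The set $K[\sigma\sqrt k]$ contains $m=2^{k-1}+1\ge2^{3k/4}$ points $b_i$ at mutual $N$-distances greater than $\varepsilon$. For any estimator, the events $A_i=\{N(\hb-b_i/3)\le\varepsilon/6\}$ are disjoint. Since $\E_0(d\Pro_{b_i/3}/d\Pro_0)^2\le e^{k/9}$, the Cauchy--Schwarz inequality gives
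\[
\frac1m\sum_i\Pro_{b_i/3}(A_i)\le\frac{e^{k/18}}m\sum_i\Pro_0(A_i)^{1/2}\le\frac{e^{k/18}}{\sqrt m}\le0.82 .
\]
So at some $b_i/3$ the error exceeds $\varepsilon/6$ with probability at least $0.18$.
\end{proof}

Finally, we record the form of the minimax theorem that we need.

\begin{lemma}\label{lem:minimax}
Let $\cT_0\subset\cT$ be closed and convex. Let $\Psi_a:\cT_0\to\R$, $a\in A$, be convex lower semicontinuous functions, one of which has compact sublevel sets. Suppose that for every finitely supported probability $\lambda$ on $A$ there is $T\in\cT_0$ with $\sum_a\lambda_a\Psi_a(T)\le0$. Then some $T\in\cT_0$ satisfies $\Psi_a(T)\le0$ for all $a\in A$.
\end{lemma}

\begin{proof}
By compactness, it suffices to find $T$ with $\max_{a\in A_0}\Psi_a(T)\le\varepsilon$ for each finite $A_0\subset A$ and each $\varepsilon>0$. If there is none, the convex set of vectors $z\in\R^{A_0}$ that dominate $(\Psi_a(T))_{a\in A_0}$ for some $T$ is disjoint from $(-\infty,\varepsilon]^{A_0}$. A separating hyperplane gives a probability $\lambda$ with $\sum_a\lambda_a\Psi_a\ge\varepsilon$ on $\cT_0$, a contradiction.
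\end{proof}

\section{Application to a known convex set}\label{s:known}

Combining the results of the previous section, we obtain the upper bound in \eqref{main}. No condition is imposed on the design.

\begin{theorem}\label{th:known}
Let $\X$ be any nonzero matrix, $K$ any convex compact set and $N$ any seminorm. There is a closed proper convex penalty $F$ for which \eqref{pls} always has a solution, all solutions lie in $K$, and every solution $\hb$ satisfies
\begin{equation}\label{exp}
\sup_{\beta\in K}\E_\beta N(\hb-\beta)\le C\,\cD(\Ks).
\end{equation}
In particular, if $K$ is symmetric,
\[
\cR(K)\le\cR_{\rm cvx}(K)\le C\big(\log(2d(K))\big)^{1/\kappa}\,\cR(K).
\]
Furthermore, let $y=f+\xi$ with an arbitrary $f\in\R^n$. Then, for all $\beta\in K$ and $t>0$, with probability at least $\Phi(t)$,
\begin{equation}\label{dev}
N(\hb-\beta)\le C\,\cD(\Ks)+2\,\omega\Big(\Ks,\frac{|f-\X\beta|_2+\sigma t}2\Big).
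\end{equation}
\end{theorem}

The proof is given at the end of this section. As in \cite{BT}, a single penalty serves for all confidence levels. Here the dependence on the level is optimal for every loss. Indeed, choose $\beta,\beta'\in K$ with $|\X(\beta-\beta')|_2\le2\sigma t$ and $N(\beta-\beta')=2\omega(\Ks,\sigma t)$. Every test between them errs with probability at least $1-\Phi(t)$ under one of the two. With that probability, any given estimator has error at least $\omega(\Ks,\sigma t)$. For symmetric $K$ and $t\ge1$, the proof of Lemma~\ref{lem:fano} shows that the first term in \eqref{dev} is also necessary, up to the factor in \eqref{DR}.

The bounds involve $n$ and $p$ only through $d(K)\le\min(n,p)$. If the Euclidean $\varepsilon$-entropy of $\X K$ is polynomial in $1/\varepsilon$, then $\log d(K)=O(\log(1/\sigma))$ as $\sigma\to0$, however fine the discretization. The logarithm disappears when the terms of $\cD(K)$ decay geometrically on both sides of the largest one.

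\begin{proof}[Proof of Theorem~\ref{th:known}]
Let $\cT_0$ be the compact convex set of all $T\in\cT$ with values in $\X K$. For $\beta\in K$ and $\mu\in\X K$ put
\[
\ell(\mu,\beta)=\min\{N(b-\beta):b\in K,\ \X b=\mu\},\qquad
\Psi_\beta(T)=\E\,\ell\big(T(\X\beta+\xi),\beta\big)-200\,\cD(\Ks).
\]
The function $\ell(\cdot,\beta)$ is bounded, convex and lower semicontinuous. By Fatou's lemma, so is $\Psi_\beta$.

Given a finitely supported prior on $K$, take $\tb$ from Proposition~\ref{prop:transport}. Then $T=\X\tb\in\cT_0$, and $h=(\tb(y)-\beta)/2$ lies in $\Ks$ and satisfies \eqref{hyp} for this set with $L=1$. By Proposition~\ref{prop:chain},
\[
\E\,\ell(T(y),\beta)\le2\,\E N(h)\le200\,\cD(\Ks).
\]
Lemma~\ref{lem:minimax} now provides $T\in\cT_0$ with $\Psi_\beta(T)\le0$ for all $\beta\in K$.

Set $F(b)=G_T(\X b)$ for $b\in K$ and $F(b)=+\infty$ otherwise. By \eqref{prox}, the solutions of \eqref{pls} are exactly the points $b\in K$ with $\X b=T(y)$. Since $T$ is 1-Lipschitz, any solutions $b,b'$ for the data $y,y'$ satisfy
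\begin{equation}\label{stab}
N(b-b')\le2\,\omega\big(\Ks,|y-y'|_2/2\big).
\end{equation}
Taking $y'=y$ gives $N(\hb-\beta)\le\ell(T(y),\beta)+2\omega(\Ks,0)$. This proves \eqref{exp} with $C=202$, and \eqref{DR} gives the second claim.

By Markov's inequality, the set $A=\{z:N(\hb(\X\beta+z)-\beta)\le404\,\cD(\Ks)\}$ satisfies $\Pro(\xi\in A)\ge1/2$. By the Gaussian isoperimetric inequality \cite{BLM}, with probability at least $\Phi(t)$ there is $z\in A$ with $|\xi-z|_2\le\sigma t$. Applying \eqref{stab} to $y=f+\xi$ and $y'=\X\beta+z$ yields \eqref{dev}.
\end{proof}

\section{Application to adaptive estimation}\label{s:adapt}

A main attraction of the LASSO is that its tuning does not depend on the size of the signal. We now obtain this property in general. Let $\Omega:\R^p\to[0,\infty)$ be convex, even and Lipschitz, with $\Omega(0)=0$ and with bounded sublevel sets
\[
K_\rho=\{b\in\R^p:\Omega(b)\le\rho\}.
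\]
Any norm is admissible. By convexity, $K_{a\rho}\subset aK_\rho$ for $a\ge1$.

\begin{theorem}\label{th:adapt}
For any nonzero $\X$, any seminorm $N$ and any such $\Omega$, there is a closed proper convex penalty $F$ for which \eqref{pls} always has a solution and every solution $\hb$ satisfies, simultaneously for all $\rho\ge1$,
\begin{equation}\label{adapt}
\sup_{\beta\in K_\rho}\E_\beta N(\hb-\beta)\le C\,\cD(K_\rho)+C\,\omega\big(K_\rho,\sigma\sqrt{\log_2(2\rho)}\big).
\end{equation}
\end{theorem}

By \eqref{DR}, the first term is at most $C(\log(2r))^{1/\kappa}\cR(K_\rho)$. The second is the price of adaptation discovered by Lepski \cite{Lepski}. The argument of \cite{BrownLow} shows that in general no estimator avoids it. Let $\beta\in K_\rho[\sigma t]$ satisfy $N(\beta)=a=\omega(K_\rho,\sigma t)>0$, and suppose that $\E_0N(\hb)\le a(1-\Phi(t))/2$. The event $\{N(\hb)\ge a/2\}$ then has probability at most $1-\Phi(t)$ under $\Pro_0$. By the Neyman--Pearson lemma it has probability at most $1/2$ under $\Pro_\beta$, so the risk at $\beta$ is at least $a/4$. Thus the second term is necessary whenever $\omega(K_\rho,\sigma)$ exceeds the risk at $0$ by a power of $\rho$, for large $\rho$.

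The theorem also covers nested classes of different shapes. Let $A_1,\dots,A_m$ be symmetric convex bodies with $A_l\subset A_{l+1}\subset2A_l$. An example is the family of Sobolev ellipsoids $\{\sum_jj^{2\alpha}b_j^2\le1\}$, with $\alpha$ on a grid of mesh $1/\log_2p$. For $\Omega=\max_l4^l(\|\cdot\|_{A_l}-1)_+$ we have $A_i\subset K_{4^i}\subset2A_i$. One convex program therefore has, for every $i$, risk on $A_i$ at most
\[
C(\log(2r))^{1/\kappa}\,\cR(A_i)+C\,\omega(A_i,\sigma\sqrt i).
\]

\begin{proof}[Proof of Theorem~\ref{th:adapt}]
We may assume that $N$ is not identically zero. For $i\ge1$ set
\[
B_i=\cD(K_{2^{i-1}})+\omega(K_{2^{i-1}},\sigma\sqrt i),\qquad \omega_i=\omega(K_{2^i},\sigma).
\]
Then $0<\omega_i\le2B_i$ and $2^{-i}\omega_i\le\omega(K_1,\sigma)$. It suffices to bound the risk on each $K_{2^i}$ by $CB_i$, since this implies \eqref{adapt} for $2^{i-1}\le\rho<2^i$. For $\beta\in K_{2^i}$ and $\mu\in\R^n$ put
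\begin{gather*}
\ell_i(\mu,\beta)=\min\big\{N(b-\beta)+2^{1-i}\omega_i\,\Omega(b):\X b=\mu\big\},\\
\Psi_{i,\beta}(T)=\E\,\ell_i\big(T(\X\beta+\xi),\beta\big)-168B_i .
\end{gather*}
The functions $\ell_i(\cdot,\beta)$ are convex. As $\X$ is onto, they are Lipschitz with a constant independent of $i$ and $\beta$. Hence $\Psi_{i,\beta}$ is convex and continuous on $\cT$. Also $\ell_1(\mu,0)\to\infty$ as $|\mu|_2\to\infty$, so the sublevel sets of $\Psi_{1,0}$ are compact.

We check the hypothesis of Lemma~\ref{lem:minimax}. Let $\lambda$ be a finitely supported probability on the pairs $(i,\beta)$, with $i\le m$ on its support. Let $\pi_i$ be the conditional law of $\beta$ given $i$, or the point mass at $0$ if $i$ has no mass. Draw $I\in\{1,\dots,m\}$ with probabilities $q_i$ proportional to $8^{-i}$, so that $q_i\ge e^{-3i}$. Then draw $\beta$ from $\pi_I$. Let $\tb$ be given by Proposition~\ref{prop:transport} for this prior, and write $\E^i$ for expectation given $I=i$. Part (i) with $\chi=(\Omega-2^i)_+^2$ yields
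\[
\E^i\big(\Omega(\tb)-2^i\big)_+^2\le\sum_{l>i}\frac{q_l}{q_i}\,4^l\le4^i .
\]
So $\tau=\max(1,2^{-i}\Omega(\tb))$ satisfies $\E^i\tau^2\le4$. Given $I=i$, the vector $h=(\tb-\beta)/2$ has $\|h\|_{K_{2^{i-1}}}\le\tau+1$. Together with part (ii), this shows that under $\E^i$ it satisfies \eqref{hyp} with $K=K_{2^{i-1}}$ and $L=3i$. By Proposition~\ref{prop:chain},
\[
\E^i\ell_i(\X\tb,\beta)\le2\,\E^iN(h)+2\omega_i\,\E^i\tau\le168B_i .
\]
This holds for all $i\le m$ with the same map $\X\tb\in\cT$. Lemma~\ref{lem:minimax} therefore gives $T\in\cT$ with $\Psi_{i,\beta}(T)\le0$ for all $(i,\beta)$.

Let $F(b)=G_T(\X b)+\varepsilon\Omega(b)$, where $\varepsilon>0$ is chosen below. The function $\bar\Omega(\mu)=\min\{\Omega(b):\X b=\mu\}$ is convex and $\Lambda$-Lipschitz for some $\Lambda$. A point $\hb$ solves \eqref{pls} if and only if $\hat\mu=\X\hb$ minimizes $|y-\mu|_2^2+2G_T(\mu)+2\varepsilon\bar\Omega(\mu)$ and $\Omega(\hb)=\bar\Omega(\hat\mu)$. Such points exist. By \eqref{prox} and strong convexity, $|\hat\mu-T(y)|_2\le2\varepsilon\Lambda$. Fix $\varepsilon$ so small that
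\[
\ell_i(\hat\mu,\beta)\le\ell_i(T(y),\beta)+B_1\qquad\text{for all }i,\beta,y .
\]
Let $b$ attain the minimum in $\ell_i(\hat\mu,\beta)$. Then $\X(\hb-b)=0$ and $\Omega(\hb)\le\Omega(b)$, so that $N(\hb-b)\le2\omega_i\max(1,2^{-i}\Omega(b))$. Consequently,
\[
N(\hb-\beta)\le\ell_i(\hat\mu,\beta)+2\omega_i\le\ell_i(T(y),\beta)+5B_i ,
\]
and the risk on $K_{2^i}$ is at most $173B_i$.
\end{proof}

\section{The logarithmic factor is necessary}\label{s:lower}

This section proves the lower bound in \eqref{main}. The design is incoherent and the parameter set is an $\ell_1$-ball, so the difficulty comes from the loss.

\begin{theorem}\label{th:lower}
Let $\sigma=1$. For every sufficiently large $n$ there are a matrix $\X$ with $n$ rows and unit columns, an $\ell_1$-ball $K$ and a norm $N$ such that
\[
\cR(K)\le9,\qquad \cR_{\rm cvx}(K)\ge c\,\frac{\log n}{\log\log n}.
\]
\end{theorem}

The lower bounds of \cite{ZWJ} concern separable penalties and sparse vectors. Those of \cite{CM} compare convex penalties with Bayes procedures under a product prior. Theorem~\ref{th:lower} gives an unbounded minimax gap on a convex set, for all convex penalties. Its mechanism is the conflict between the noise barrier and the large signal bias identified by Bellec \cite{Bellec}: a penalty that suppresses noise in some direction must also shrink signals in that direction. We use the following form of this conflict.

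\begin{proposition}\label{prop:barrier}
Let $\sigma=1$ and $L>0$. Let $A\subset\R^p$ be a finite set such that $|\ip{\X a}{\X b}|\le N(b)$ for all $a\in A$ and $b\in\R^p$. Then every estimator \eqref{pls} satisfies
\[
2\max_{\beta\in\{0\}\cup LA}\E_\beta N(\hb-\beta)\ \ge\ \E\max_{a\in A}\ip{\X a}\xi-\frac{\log|A|}{2L}.
\]
\end{proposition}

\begin{proof}
Let $\hat a=\hat a(\xi)$ maximize $\ip{\X a}\xi$ over $A$. The law of $\xi$ given $\hat a=a$ has Kullback--Leibler divergence $-\log\Pro(\hat a=a)$ from $\mathcal N(0,I_n)$. By Talagrand's inequality \cite{Talagrand}, its squared quadratic Wasserstein distance to $\mathcal N(0,I_n)$ is at most twice this divergence. Hence there is a standard normal vector $\xi'$, independent of $\hat a$, such that $e=\xi'-\xi$ satisfies $\E|e|_2^2\le2H(\hat a)\le2\log|A|$.

Put $v=\X\hat a$, $y=\xi$, $y'=Lv+\xi'$ and $D=\X(\hb(y')-\hb(y))$. Adding the optimality conditions at $y$ and $y'$ gives $|D|_2^2\le\ip D{y'-y}$, as in \cite[proof of Proposition~3]{BT}. For $\Delta=y'-y-D$ this reads $\ip{Lv+e-\Delta}\Delta\ge0$. Therefore
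\[
L\ip v\Delta\ge|\Delta|_2^2-\ip e\Delta\ge-|e|_2^2/4 .
\]
On the other hand, $\Delta=e-\X(\hb(y')-L\hat a)+\X\hb(y)$, so that
\[
\ip v\Delta\le\ip v{\xi'}-\ip v\xi+N(\hb(y')-L\hat a)+N(\hb(y)).
\]
Take expectations in the last two displays and use the independence of $\xi'$ and $\hat a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
\emph{Construction.} Let $M$ be the largest integer with $5M^{42M}\le n$. Then $M\ge c\log n/\log\log n$, and we may assume that $M$ is large. Set
\[
k_j=M^{6j}\quad(0\le j\le M),\qquad L=k_M,\qquad \rho=ML,\qquad \eta=L^{-3}.
\]
A path is a sequence $s=(s_1,\dots,s_M)$ with $s_j\in\{-1,1\}^{k_j}$. For $1\le j\le M$, its node of level $j$ is the prefix $\nu=(s_1,\dots,s_{j-1})$. There are at most $4^{k_{j-1}}$ nodes of level $j$ and at most $4^L$ paths. Give each node $\nu$ of level $j$ its own block $b_\nu$ of $k_j$ coordinates. The total number $p$ of coordinates is at most $e^L$.

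Let $\X$ have unit columns with pairwise inner products at most $\eta$ in absolute value. Such a matrix exists, because one with independent entries $\pm n^{-1/2}$ fails with probability at most $p^2e^{-n\eta^2/2}<1$ by Hoeffding's inequality.

Let $a_s\in\R^p$ equal $s_j/k_j$ on the block of $(s_1,\dots,s_{j-1})$ for each $j$, and zero elsewhere. Then $|a_s|_1=M$. Define
\[
K=\{b:|b|_1\le\rho\},\qquad N(b)=\max_s|\ip{a_s}b|+M\eta|b|_1 .
\]
We have $La_s\in K$ and $|\ip{\X a_s}{\X b}|\le N(b)\le|b|_1$.

\emph{Convex penalties.} If $s\ne s'$, then $|a_s-a_{s'}|_2^2\ge4/L^2\ge8M^2\eta$. Hence
\[
|\X(a_s-a_{s'})|_2^2\ge|a_s-a_{s'}|_2^2-4M^2\eta\ge\tfrac12|a_s-a_{s'}|_2^2 .
\]
Let $g\sim\mathcal N(0,I_p)$. Choosing $s_1,s_2,\dots$ successively as the signs of $g$ on the current block shows that $\E\max_s\ip{a_s}g\ge M\sqrt{2/\pi}$. By the Sudakov--Fernique inequality \cite{BLM}, $\E\max_s\ip{\X a_s}\xi\ge M/\sqrt\pi$. Proposition~\ref{prop:barrier} gives
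\[
\cR_{\rm cvx}(K)\ge\tfrac12\big(M/\sqrt\pi-\log2\big)\ge M/4 .
\]

\emph{A nonconvex estimator.} We use block hard thresholding. Let $z=\X^Ty$. Call a node $\nu$ of level $j$ active if
\[
|z_\nu|_2>\sqrt{k_j}\,\Big(1+\frac1{5M^2}\Big).
\]
Put $\check\beta_\nu=z_\nu$ for active nodes and $\check\beta_\nu=0$ for the others.

Fix $\beta\in K$. The set $\mathcal S=\{\nu:|\beta_\nu|_2\ge1\}$ has at most $\rho$ elements. Let $\X_\nu$ consist of the columns in block $\nu$. Then $z_\nu=\beta_\nu+e_\nu+\X_\nu^T\xi$, where $e_\nu$ is deterministic and $|e_\nu|_2\le\sqrt L\,\eta\rho\le1$. The squared operator norm of $\X_\nu$ is at most $1+L\eta\le2$. We claim that the following two statements hold with probability at least $1-e^{-cM^2}$.

(a) For every $j$ and every node $\nu$ of level $j$,
\[
\Big||z_\nu|_2-\sqrt{|\beta_\nu|_2^2+k_j}\Big|\le\frac{\sqrt{k_j}}{10M^2},\qquad |z_\nu-\beta_\nu|_2\le2\sqrt{k_j}.
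\]

(b) If $(s_1,\dots,s_l)\in\mathcal S$, $j\le l$ and $\nu=(s_1,\dots,s_{j-1})$, then $|\ip{s_j}{z_\nu-\beta_\nu}|\le k_j/M$.

To prove (a), let $Z=|b+\X_\nu^T\xi|_2$ with $b\in\{0,\beta_\nu\}$. This is a $\sqrt2$-Lipschitz function of $\xi$, and $\E Z^2=|b|_2^2+k_j$. The Gaussian Poincar\'e and concentration inequalities \cite{BLM} give $|\E Z-(\E Z^2)^{1/2}|\le\sqrt2$ and
\[
\Pro\Big(|Z-\E Z|>\frac{\sqrt{k_j}}{20M^2}\Big)\le2\exp\big(-k_{j-1}M^2/1600\big).
\]
Since $\sqrt{k_j}/(20M^2)\ge1+\sqrt2$, a union bound over all nodes gives (a). Statement (b) concerns at most $M\rho=M^{6M+2}$ fixed Gaussian variables. Each has mean at most $\sqrt{k_j}$ in absolute value and variance at most $2k_j$, so it violates its bound with probability at most $2e^{-M^4/16}$. This proves the claim.

Assume (a) and (b). By (a), an inactive node of level $j$ has $|\beta_\nu|_2\le\sqrt{k_j}/M$. An active one has $|\beta_\nu|_2^2\ge k_j/(5M^2)\ge1$, so it belongs to $\mathcal S$. For a path $s$, the quantity $\ip{a_s}{\check\beta-\beta}$ is the sum of the $M$ terms $\ip{s_j}{\check\beta_\nu-\beta_\nu}/k_j$ over its nodes. In absolute value, an inactive node contributes at most $1/M$. The deepest active node contributes at most $2$, by (a). Every other active node is a proper prefix of an element of $\mathcal S$ on the path, and contributes at most $1/M$, by (b). Also $|\check\beta-\beta|_1\le\rho+2L|\mathcal S|\le3L\rho$. Hence
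\[
N(\check\beta-\beta)\le3+3M^2/L\le4 .
\]
Finally, let $\hb$ be an $N$-nearest point to $\check\beta$ in $K$. Its error is at most $8$ under (a) and (b), and at most $2\rho$ always. Its risk is therefore at most $8+2\rho e^{-cM^2}\le9$.
\end{proof}

\section{Generalizations and extensions}

Since $\X$ and $N$ are arbitrary, Theorems~\ref{th:known} and~\ref{th:adapt} cover several other settings. Trace regression with any matrix norm as the loss is a case of \eqref{model} after vectorization. Gaussian noise with a known nonsingular covariance reduces to \eqref{model} by whitening, and \eqref{pls} becomes penalized generalized least squares. Prediction at new covariates with second moment matrix $\Sigma$, conditionally on the training design, corresponds to $N(b)=|\Sigma^{1/2}b|_2$.

The convexity of $K$ cannot be dropped. Take $n=p=1$, $\X=\sigma=1$, $N=|\cdot|$ and $K=\{-a,a\}$ with $a\ge2$. The minimax risk tends to $0$ as $a\to\infty$. For any estimator \eqref{pls}, the residual $S(y)=y-\hb(y)$ is nondecreasing. Thus $|S(-a+z)-z|+|S(a-z)+z|\ge2$ for $1\le z\le2$, and the risks at $\pm a$ add up to at least $2(\Phi(2)-\Phi(1))$.

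Three questions remain open. The two sides of \eqref{main} differ by a factor $\log\log n$. For Euclidean losses, we do not know whether the factor $\sqrt{\log n}$ can be replaced by a constant. Finally, for a nonsymmetric set, Theorem~\ref{th:known} compares the risk with $\cR(\Ks)$. This is a comparison with $\cR(K)$ when $K$ contains a translate of $c\Ks$, but we have not proved one in general.

\end{document}
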